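\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\Homeo}{\operatorname{Homeo}^+(\mathbb{R})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Thin analytic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E50, 03E25, 26E05, 30D20, 20E05}
\keywords{Anonymous predictors, analytic functions, Continuum Hypothesis, free groups}

\begin{document}

\begin{abstract}
Cody, Cox and Lee~\cite{CCL} showed that sparse analytic systems exist if and only if the Continuum Hypothesis (CH) holds, and deduced from CH that there is no good ``analytic-anonymous'' predictor. We prove the latter statement in ZFC, by means of what we call \emph{thin analytic systems}. This settles a question of Bajpai-Velleman~\cite{BV}. We also find the exact threshold among entire functions: a class of entire distortions of time that contains the shifts admits a good anonymous predictor if and only if all its members are affine. This is true even for two-valued predictors. Finally, we show that CH is equivalent to the existence of a function that every analytic-anonymous predictor guesses correctly only countably often.
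\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

In 2013, Hardin and Taylor raised a problem (\cite[Question 7.8.3]{HTbook}) that can be paraphrased as follows:
\begin{quote}
\textbf{The Hardin-Taylor Problem:} How well can the present value of an arbitrary function on $\R$ be guessed from its past, if the guesser's clock has been distorted?
\end{quote}

Cody, Cox and Lee~\cite{CCL} connected the case of analytic distortions with Erd\H{o}s' solution~\cite{Erdos} of Wetzel's Problem. Let us say that an \textbf{analytic system} is a family $\{f_P : P\in\R^2\}$ of increasing analytic bijections of $\R$ such that $f_P(x_P)=y_P$ for each $P=(x_P,y_P)$. The \textbf{classes} of the system are those of the least equivalence relation $\sim$ on $\R$ such that
\begin{equation}\label{eq_Sim}
x\sim f_P(x)\qquad\text{whenever } P\in\R^2\text{ and }x\ne x_P.
\end{equation}
The system is \textbf{sparse} if all its classes are countable.\footnote{This agrees with the definition in \cite{CCL}, by Lemma 6 of that paper.}

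\begin{theorem}[Cody-Cox-Lee~\cite{CCL}]\label{thm_CCL}
A sparse analytic system exists if and only if CH holds.
\end{theorem}

Write $\cont=2^{\aleph_0}$. Relaxing ``countable'' to ``of size less than $\cont$'' in Erd\H{o}s' theorem on entire functions still gives a statement independent of ZFC; see Kumar-Shelah~\cite{KS} and Schilhan-Weinert~\cite{SW}. We relax countability in a different way. Call an analytic system \textbf{thin} if none of its classes contains a perfect set. (Perfect sets are always nonempty here.)

\begin{theorem}\label{thm_Thin}
There is a thin analytic system whose members are restrictions of entire functions and have strictly positive derivative. Moreover, it can be chosen so that:
\begin{enumerate}
\item\label{item_Surj} some $F:\R\to\R$ is constant on each class and takes every real value on every perfect set; and
\item\label{item_Null} if $\covM=\cont$, then every class is Lebesgue null.\footnote{$\covM=\cont$ says that $\R$ is not a union of fewer than $\cont$ meager sets. It follows from Martin's Axiom, so it is strictly weaker than CH.}
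\end{enumerate}
\end{theorem}

We now turn to prediction. For a nonempty set $S$, a \textbf{past} is a function $f:(-\infty,t)\to S$, where $t\in\R$, and an \textbf{$\boldsymbol{S}$-predictor} is a map $\mathcal P$ from pasts to $S$. Given $F:\R\to S$, write $F|_t$ for $F\restriction(-\infty,t)$. The \textbf{success set} of $\mathcal P$ on $F$ is
\[
\big\{t\in\R \ :\ \mathcal P(F|_t)=F(t)\big\},
\]
and $\mathcal P$ is \textbf{good} if this set has null complement for every $F$. Let $\Gamma$ be a subset of the group $\Homeo$ of increasing homeomorphisms of $\R$. Then $\mathcal P$ is \textbf{$\boldsymbol{\Gamma}$-anonymous} if $\mathcal P(f\circ\varphi)=\mathcal P(f)$ for all pasts $f$ and all $\varphi\in\Gamma$. Such a predictor is automatically anonymous for the group generated by $\Gamma$. When $\Gamma$ consists of all analytic members of $\Homeo$, we say \textbf{analytic-anonymous}. The following was known:
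\begin{itemize}
\item Good predictors exist for every $S$ (Hardin-Taylor~\cite{HT}). They can be made anonymous for the shifts (\cite{HTbook}), and for all increasing affine maps (Bajpai-Velleman~\cite{BV}).
\item No good $\R$-predictor is anonymous for the increasing $C^\infty$ bijections (\cite{BV}), or even for the infinitely Lipschitz diffeomorphisms (Cox-Elpers~\cite{CE}).
\item Under CH, there is a countable-to-one $F:\R\to\R$ on which every analytic-anonymous $\R$-predictor has countable success set (\cite{CCL}).
\end{itemize}
The last result gave a conditional answer to half of the next question. Whether ZFC suffices was left open in \cite{CCL}.

\begin{question}[Bajpai-Velleman~\cite{BV}, page 788]\label{q_BV}
Can good predictors be made anonymous for the increasing analytic bijections? For the increasing polynomials?
\end{question}

\begin{theorem}\label{thm_Answer}
In ZFC, there is no good analytic-anonymous $\R$-predictor. More precisely:
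\begin{enumerate}
\item There is an $F:\R\to\R$, whose fibers partition $\R$ into $\cont$ Bernstein sets, such that the success set on $F$ of any analytic-anonymous $\R$-predictor is a single fiber. In particular, it has inner measure zero.
\item If $\covM=\cont$, there is an $F:\R\to\R$ on which every analytic-anonymous $\R$-predictor fails almost everywhere.
\end{enumerate}
\end{theorem}

A second construction shows that two values, and one non-affine distortion, already rule out good predictors.

\begin{theorem}\label{thm_OneMap}
Let $\varphi\in\Homeo$ be analytic and not affine, and assume at least one of the following:
\begin{enumerate}[label=(\alph*)]
\item\label{item_Entire} $\varphi$ is the restriction of an entire function;
\item\label{item_Crit} some analytic continuation of $\varphi'$ along a path in $\C$ has a zero;
\item\label{item_Trans} $\varphi$ satisfies no nontrivial algebraic differential equation.
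\end{enumerate}
Let $\Gamma$ consist of $\varphi$ and the shifts. Then there is an $F:\R\to\{0,1\}$ such that, for any $S\supseteq\{0,1\}$, every $\Gamma$-anonymous $S$-predictor guesses $F$ wrongly at some point of every perfect set.
\end{theorem}

Taking $\varphi(x)=x^3$ answers the polynomial half of Question \ref{q_BV} negatively. Combining Theorem \ref{thm_OneMap} with the affine theorem of Bajpai-Velleman shows that their theorem is optimal among entire functions:

\begin{corollary}\label{cor_Threshold}
Suppose $|S|\ge2$, and $\Gamma\subseteq\Homeo$ contains the shifts and consists of restrictions of entire functions. Then a good $\Gamma$-anonymous $S$-predictor exists if and only if every member of $\Gamma$ is affine.
\end{corollary}

In contrast, CH cannot be removed from the countability assertions of \cite{CCL}. This adds two equivalents to Theorem \ref{thm_CCL}.

\begin{theorem}\label{thm_CH}
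Each of these statements implies the other two:
\begin{enumerate}
\item CH.
\item There is an $F:\R\to\R$ on which every analytic-anonymous $\R$-predictor has countable success set.
\item No analytic-anonymous $\R$-predictor succeeds almost everywhere on every countable-to-one $F:\R\to\R$.
\end{enumerate}
\end{theorem}

The main tool for Theorem \ref{thm_Thin} is developed in Section \ref{sec_Extension}. Theorems \ref{thm_Thin} and \ref{thm_Answer} are proved in Section \ref{sec_Thin}, Theorem \ref{thm_OneMap} in Section \ref{sec_OneMap}, and Theorem \ref{thm_CH} in Section \ref{sec_CH}. Section \ref{sec_Concluding} discusses sharpness and two questions that we could not settle.

\section{An extension theorem}\label{sec_Extension}

The interpolation theorem of \cite{CCL} forces a new function to take its values at countably many points inside prescribed sets. We ask only that the new function \emph{avoid} certain coincidences, and this can be arranged for fewer than $\cont$ coincidences at once. Avoiding relations by a generic choice of parameters is an old method for building free groups and independent sets; see Mycielski~\cite{Myc}.

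By an \textbf{analytic diffeomorphism} we mean an analytic bijection of $\R$ with strictly positive derivative. Let $H$ be a set of these, let $P=(p,q)\in\R^2$, and let $f$ be an analytic diffeomorphism with $f(p)=q$. An \textbf{$\boldsymbol{(H,f)}$-path} is a sequence $x_0,\dots,x_n$ of \emph{distinct} reals in which each step, from $x_{j-1}$ to $x_j$, is labeled by a map sending $x_{j-1}$ to $x_j$. The label is either $h^{\pm1}$ for some $h\in H$, or $f^{\pm1}$. A step of the second kind is \textbf{new}. Its \textbf{foot} $u_j$ is $x_{j-1}$ if the label is $f$, and $x_j$ if the label is $f^{-1}$. We require that $u_j\ne p$ for every new step.

\begin{theorem}\label{thm_Extension}
Let $H$ be a set of analytic diffeomorphisms and $W$ a set of reals, both of size less than $\cont$, and let $P=(p,q)\in\R^2$. Then there is an analytic diffeomorphism $f$ such that:
\begin{enumerate}
\item $f$ extends to an entire function, and $f(p)=q$;
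\item\label{item_NoReturn} no $(H,f)$-path with a new step has both ends in $W$.
\end{enumerate}
If $\covM=\cont$ and $Z\subseteq\R$ is comeager, we can also require that
\begin{enumerate}[resume]
\item\label{item_InZ} every $(H,f)$-path that starts in $W$ and has a new step ends in $Z$.
\end{enumerate}
\end{theorem}

The plan is to find $f$ on an analytic curve of functions that is dense in an infinite-dimensional cube. The cube has enough directions to move the endpoint of any path. Along the curve, each unwanted coincidence then occurs only countably often.

For $k\ge1$ put
\[
\psi_k(z)=\varepsilon_k(z-p)^ke^{-(z-p)^2},
\]
where $0<\varepsilon_k\le 1/k!$ is so small that $|\psi_k|,|\psi_k'|\le2^{-k-2}$ on $\R$. For a real sequence $c=(c_k)_{k\ge1}$ with all $|c_k|\le2$, let
\[
f_c(z)=q+(z-p)+\sum_{k\ge1}c_k\psi_k(z).
\]
Then $f_c$ is entire, $f_c(p)=q$, and $f_c'\ge\frac12$ on $\R$. So $f_c$ restricts to an analytic diffeomorphism. Let $K$ be the set of $c$ with all $|c_k|\le 1$, in the product topology. Fix $\omega_1,\omega_2,\ldots\in(0,1)$ linearly independent over $\mathbb Q$, and for $a\in\R$ let
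\[
c(a)=(\sin\omega_ka)_{k\ge1}.
\]
By Kronecker's theorem, $\{c(a):a\in\R\}$ is dense in $K$.

Let $w$ be a word in the letters $h^{\pm1}$ ($h\in H$) and $\mathsf f^{\pm1}$, and let $w_c$ be the composition obtained by substituting $f_c$ for $\mathsf f$. For each $x\in\R$:
\begin{enumerate}[label=(\Roman*)]
\item\label{item_Cont} $c\mapsto w_c(x)$ is continuous on $K$. Indeed $f_c$ depends continuously on $c$ in the uniform distance on $\R$, and $\sup|f_c^{-1}-f_{c'}^{-1}|\le2\sup|f_c-f_{c'}|$.
\item\label{item_An} $a\mapsto w_{c(a)}(x)$ is analytic on $\R$. Indeed the series for $f_{c(a)}(z)$ converges locally uniformly for $(a,z)\in\C^2$, and then $f_{c(a)}^{-1}(y)$ is analytic in $(a,y)\in\R^2$ by the implicit function theorem.
\end{enumerate}

\begin{lemma}\label{lem_Moves}
Suppose that for some $c\in K$ there is an $(H,f_c)$-path that starts at $x$, has a new step, and whose labels compose to the word $w$. Then $a\mapsto w_{c(a)}(x)$ is not constant.
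\end{lemma}

\begin{proof}
Otherwise, by density and \ref{item_Cont}, the function $c'\mapsto w_{c'}(x)$ is constant on $K$, so all its partial derivatives vanish at $c$. Let $x=x_0,\dots,x_n$ be the path and let $J\neq\emptyset$ index its new steps. Let $d_j>0$ be the derivative at $x_j$ of the composition of the labels of the steps after the $j$-th. The chain rule gives
\begin{equation}\label{eq_Variation}
0=\frac{\partial}{\partial c_k}w_c(x)=\sum_{j\in J}b_j\psi_k(u_j)\qquad(k\ge1),
\end{equation}
where $b_j=d_j$ if the $j$-th label is $f_c$, and $b_j=-d_j/f_c'(u_j)$ if it is $f_c^{-1}$. Each $b_j$ is nonzero and independent of $k$.

The foot $u_j$ determines the pair $\{u_j,f_c(u_j)\}=\{x_{j-1},x_j\}$, and these pairs are different for different $j$. So the numbers $u_j-p$ ($j\in J$) are distinct, and they are nonzero by the definition of a path. Hence the Vandermonde matrix $\big((u_j-p)^k\big)_{j\in J,\,1\le k\le|J|}$ is invertible, contradicting \eqref{eq_Variation}.
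\end{proof}

Let $\kappa=|H|+|W|+\aleph_0<\cont$, and let $\mathcal E$ be the set of all nonconstant functions of the form $a\mapsto w_{c(a)}(x)$ with $x\in W$. Then $|\mathcal E|\le\kappa$, and by \ref{item_An} each member of $\mathcal E$ is countable-to-one. So there is an $a\in\R$ outside $\bigcup_{e\in\mathcal E}e^{-1}(W)$. By Lemma \ref{lem_Moves}, $f=f_{c(a)}$ satisfies \eqref{item_NoReturn}.

Each $e\in\mathcal E$ is a local homeomorphism off a countable set, so $e^{-1}(\R\setminus Z)$ is meager. If $\covM=\cont$, we may choose $a$ outside these $\le\kappa$ meager sets as well, which gives \eqref{item_InZ}. Theorem \ref{thm_Extension} is proved.

\section{Proofs of Theorems \ref{thm_Thin} and \ref{thm_Answer}}\label{sec_Thin}

Enumerate $\R^2$ without repetition as $\langle P_\alpha:\alpha<\cont\rangle$, and $\R$ as $\langle z_\alpha:\alpha<\cont\rangle$. As in Bernstein's construction, let $\langle(C_\alpha,y_\alpha):\alpha<\cont\rangle$ list all pairs consisting of a perfect set and a real. Fix a comeager null set $Z$.

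We choose reals $r_\alpha$ and analytic diffeomorphisms $f_\alpha=f_{P_\alpha}$ by recursion. At stage $\alpha$, let $\sim_\alpha$ be the equivalence relation generated by the instances of \eqref{eq_Sim} for the points $P_\xi$ with $\xi<\alpha$. Its classes have size at most $|\alpha|+\aleph_0<\cont$. So we can pick $r_\alpha\in C_\alpha$ with
\begin{equation}\label{eq_Fresh}
r_\alpha\not\sim_\alpha r_\xi\qquad\text{for all }\xi<\alpha.
\end{equation}
Then let $f_\alpha$ be given by Theorem \ref{thm_Extension}, applied to $P_\alpha$ and
\[
H_\alpha=\{f_\xi:\xi<\alpha\},\qquad W_\alpha=\{r_\xi,z_\xi:\xi\le\alpha\}.
\]
If $\covM=\cont$, include clause \eqref{item_InZ} of that theorem.

Let $\sim$ be the equivalence relation of the resulting analytic system. Suppose $x\sim y$ and $x\ne y$. A shortest chain of instances of \eqref{eq_Sim} from $x$ to $y$ repeats no point. If $\alpha$ is the largest index of a function used in it, then
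\begin{equation}\label{eq_Path}
x\sim_{\alpha+1}y,\text{ and some $(H_\alpha,f_\alpha)$-path with a new step goes from $x$ to $y$.}\tag{$*$}
\end{equation}

Suppose $r_\xi\sim r_\eta$ with $\xi<\eta$, and take $\alpha$ as in \eqref{eq_Path}. By \eqref{eq_Fresh} we have $\alpha\ge\eta$. So both ends of the path lie in $W_\alpha$, contrary to the choice of $f_\alpha$. The $r_\alpha$ therefore lie in different classes. Define $F$ to be $y_\alpha$ on the class of $r_\alpha$, and $0$ on all remaining classes. This $F$ satisfies Theorem \ref{thm_Thin}\eqref{item_Surj}. Since it is not constant on any perfect set, the system is thin.

Now assume $\covM=\cont$, and consider the class of $z_\xi$. If $y\ne z_\xi$ belongs to it, take $\alpha$ as in \eqref{eq_Path} with $x=z_\xi$. If $\alpha<\xi$ then $y\sim_\xi z_\xi$. If $\alpha\ge\xi$ then $z_\xi\in W_\alpha$, so $y\in Z$. Thus the class is contained in $Z\cup A$ for a set $A$ of size less than $\cont$. By Rothberger's argument $A$ is null: there is a point $t\in\bigcap_{x\in A}(Z-x)$, and then $A+t\subseteq Z$. This proves Theorem \ref{thm_Thin}.

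Theorem \ref{thm_Answer} follows by the argument of Bajpai-Velleman~\cite{BV} that is also used in \cite{CE} and \cite{CCL}. Let $F$ be constant on the classes of an analytic system. For all $s,t\in\R$, \eqref{eq_Sim} gives
\[
F|_t\circ f_{(s,t)}=F|_s.
\]
So an analytic-anonymous predictor makes one and the same guess $y$ at all times, and its success set is $F^{-1}(y)$. For the first part of Theorem \ref{thm_Answer}, use the function $F$ constructed above. Each of its fibers meets every perfect set, and hence so does the complement of each fiber. For the second part, let $F$ send each real to a chosen representative of its class.

\section{Proof of Theorem \ref{thm_OneMap}}\label{sec_OneMap}

The inverse of an analytic member of $\Homeo$ need not be analytic, so we first enlarge the class of functions to which the identity theorem applies. Call $\psi:\R\to\R$ \textbf{tame} if for every $x_0$ there is an odd $k\geq 1$ such that $\psi(x_0+\tau^k)$ is analytic in $\tau$ near $0$.

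\begin{lemma}\label{lem_Tame}
Tame functions are closed under sums, differences and composition. They include all analytic functions on $\R$ and the inverses of all analytic members of $\Homeo$. A tame function that is not identically zero has countably many zeros.
\end{lemma}

\begin{proof}
If $k$ works at $x_0$ then so does every odd multiple of $k$, which handles sums and differences. For a composition $\psi_2\circ\psi_1$, let $k$ work for $\psi_1$ at $x_0$, and let $l$ work for $\psi_2$ at $y_0=\psi_1(x_0)$. We may assume $\psi_1$ is not constant near $x_0$, so $\psi_1(x_0+\tau^k)=y_0+\tau^m\eta(\tau)$ with $m\geq1$, $\eta$ analytic and $\eta(0)\ne0$. Then $\psi_1(x_0+\tau^{kl})=y_0+\sigma(\tau)^l$ for the analytic function $\sigma(\tau)=\tau^m\eta(\tau^l)^{1/l}$. So $kl$ works for $\psi_2\circ\psi_1$.

If $\psi\in\Homeo$ is analytic, then $\psi(x_0+x)=\psi(x_0)+\sigma(x)^k$ with $k$ odd and $\sigma$ an invertible analytic germ fixing $0$. So $\psi^{-1}(\psi(x_0)+\tau^k)=x_0+\sigma^{-1}(\tau)$, and $\psi^{-1}$ is tame.

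Finally, a tame function vanishes in a neighborhood of each accumulation point of its zeros. The set of such points is therefore open and closed, so it is $\R$ or empty.
\end{proof}

Fix $\varphi$ as in Theorem \ref{thm_OneMap}. Write $T_c(x)=x+c$, and put
\[
G_{a,s}(x)=\varphi^{-1}\big(\varphi(x+a)+s\big)-a.
\]
For $\theta=(t,a,s,b,r)\in\R^5$, let
\[
g_\theta=T_c\circ G_{a,s}\circ G_{b,r},\qquad\text{where } c=t-G_{a,s}(G_{b,r}(0)).
\]
Then $g_\theta$ belongs to the group generated by $\Gamma$, and $g_\theta(0)=t$. The hypotheses on $\varphi$ enter through the following lemma.

\begin{lemma}\label{lem_NoLaw}
For every nontrivial reduced word $w$ in $n$ free generators, the function
\[
\Phi_w(\theta_1,\dots,\theta_n)=w(g_{\theta_1},\dots,g_{\theta_n})(0)
\]
is not identically zero on $\R^{5n}$.
\end{lemma}

\subsection{Deducing the theorem from Lemma \ref{lem_NoLaw}}
List in order type $\cont$ all triples $(C,e,l)$ with $C$ perfect, $e\in\{0,1\}$ and $1\le l\le5$. We recursively choose distinct reals $\beta_{C,e,l}\in C$, preserving this condition:
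\begin{quote}
Substituting distinct chosen reals for some or all of the variables of any $\Phi_w$ never produces the zero function.
\end{quote}
Initially the condition is Lemma \ref{lem_NoLaw}, and it persists at limit stages. At stage $\alpha$, consider a function $\Psi$ obtained by such a substitution (possibly empty) from earlier choices, together with one of its remaining variables $y$. Fix values of the other variables so that $\Psi$ is not identically zero in $y$. By Lemma \ref{lem_Tame}, this function of $y$ is tame and has countably many zeros. There are at most $|\alpha|+\aleph_0$ pairs $(\Psi,y)$. So we can choose the next real in $C$ to avoid all these zeros and all earlier choices, and the condition is preserved.

Let $g_{C,e}=g_\theta$ for $\theta=(\beta_{C,e,1},\dots,\beta_{C,e,5})$, and let $t_{C,e}=g_{C,e}(0)\in C$. No nontrivial reduced word in the $g_{C,e}$ fixes $0$. So each point in the orbit of $0$ under the group they generate is $w(0)$ for exactly one reduced word $w$. Define $F(x)=1$ if $x=w(0)$ and the rightmost letter of $w$ is some $g_{C,1}$, with exponent $+1$. Define $F(x)=0$ for all other reals $x$. Thus $F(t_{C,e})=e$.

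Let $g$ be any of the $g_{C,e}$. We claim that $F(g(x))=F(x)$ for all $x\ne0$. Off the orbit of $0$, both sides are $0$. If $x=w(0)$ with $w$ nontrivial, then the reduced form of $gw$ has the same rightmost letter as $w$, unless $w=g^{-1}$. In that case both sides are again $0$.

It follows that $F|_{t_{C,e}}\circ g_{C,e}=F|_0$. A $\Gamma$-anonymous predictor therefore makes the same guess at $t_{C,0}$ and at $t_{C,1}$, and it is wrong at one of these two points of $C$.

\subsection{Proof of Lemma \ref{lem_NoLaw}}\label{sec_NoLaw}
We will show that an identity $\Phi_w\equiv0$ passes to rescaled limits, and then find a limit in which it is false. One case uses a theorem of Cohen~\cite{Cohen}, which builds on White~\cite{White} and was extended to all positive real exponents by Panazzolo~\cite[Section 1.4]{Pan}:
\begin{quote}
\textbf{Cohen's Theorem:} In the group of germs at $+\infty$ of increasing homeomorphisms, the shifts and the maps $x\mapsto x^r$ ($r\in\mathbb Q$, $r>0$) generate their free product.
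\end{quote}

Fix $w$. For a holomorphic germ $v$ at $0\in\C$, let $E_v^s$ be the local flow at time $s$ of the vector field $v\,\frac{d}{dz}$. Given a tuple $\mathbf v=(v_1,\dots,v_{2n})$ of such germs, and small $c\in\C^n$ and $s\in\C^{2n}$, put
\[
g_i=T_{c_i}\circ E_{v_{2i-1}}^{s_{2i-1}}\circ E_{v_{2i}}^{s_{2i}}\qquad(1\le i\le n),
\]
and expand in multi-index notation:
\[
w(g_1,\dots,g_n)(0)=\sum_{(\lambda,\mu)\neq(0,0)}Q_{\lambda,\mu}(\mathbf v)\,c^\lambda s^\mu .
\]
Apply the Lie series $h\circ E_v^s=\sum_l\frac{s^l}{l!}\big(v\frac{d}{dz}\big)^lh$ to each factor, noting that $T_c=E_1^c$. This expresses $Q_{\lambda,\mu}(\mathbf v)$ as a fixed rational linear combination of numbers $(X_1\cdots X_mz)(0)$, where $m=|\lambda|+|\mu|$. Here $\mu_j$ of the operators $X_1,\dots,X_m$ are $v_j\frac d{dz}$, for each $j$, and the others are $\frac d{dz}$. So $Q_{\lambda,\mu}$ is a polynomial in the numbers $v_j^{(l)}(0)$. Each of its monomials has $\mu_j$ factors with index $j$, and the orders $l$ of its factors add up to $m-1$.

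Let $\mathcal V$ be the set of tuples at which every $Q_{\lambda,\mu}$ vanishes. It has the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{item_Scale} if $(v_j(z))_j\in\mathcal V$ and $\rho,\kappa_1,\dots,\kappa_{2n}\in\C$, then $(\kappa_jv_j(\rho z))_j\in\mathcal V$;
\item\label{item_Closed} a tuple of holomorphic germs that is a coefficientwise limit of members of $\mathcal V$ belongs to $\mathcal V$;
\item\label{item_SL2} $(e^z,e^{-z},\dots,e^z,e^{-z})\notin\mathcal V$.
\end{enumerate}
The first two follow from the description of $Q_{\lambda,\mu}$. For \ref{item_SL2}, use the coordinate $\xi=e^z$. The three factors of $g_i$ then have the forms
\[
\xi\mapsto e^c\xi,\qquad \xi\mapsto\frac{\xi}{1-s\xi},\qquad\xi\mapsto\xi+s',
\]
and for small real parameters their products fill a neighborhood of the identity in $\mathrm{PSL}_2(\R)$. If \ref{item_SL2} failed, then $w(A_1,\dots,A_n)$ would fix the point $1$ for all $A_i$ near the identity, and by analyticity for all $A_i\in\mathrm{PSL}_2(\R)$. Conjugating the $A_i$, we see that it would fix every point. This is impossible, since $\mathrm{PSL}_2(\R)$ contains a free group of rank $n$.

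Suppose now that $\Phi_w\equiv0$, and let $v=1/\varphi'$. If $\varphi'(a)\ne0$, then $G_{a,s}$ agrees near $0$, for small $s$, with the flow of $v(a+z)\frac d{dz}$. Also, the shift $T_c$ in $g_\theta$ is arbitrary, since $t$ is. Therefore
\begin{equation}\label{eq_InV}
\big(v(a_1+z),\dots,v(a_{2n}+z)\big)\in\mathcal V
\end{equation}
for all real $a_j$ with $\varphi'(a_j)\ne0$. Continuing the equations $Q_{\lambda,\mu}=0$ in one variable $a_j$ at a time, we see that \eqref{eq_InV} remains true for any meromorphic continuation of $v$, away from its poles. The three cases below cover hypotheses \ref{item_Entire}--\ref{item_Trans}.

\medskip
\noindent\textbf{Case \ref{sec_NoLaw}.A: a continuation of $\boldsymbol{\varphi'}$ has a zero $\boldsymbol{\zeta}$.}
Write $\varphi'(\zeta+z)=\gamma kz^{k-1}(1+O(z))$ with $\gamma\ne0$ and $k\ge2$. For $b>0$, we have
\[
\gamma\rho^{k-1}v(\zeta+\rho b+\rho z)\longrightarrow \nu_b(z):=\frac1{k(b+z)^{k-1}}\qquad(\rho\to0^+),
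\]
uniformly for $z$ near $0$. By \eqref{eq_InV}, \ref{item_Scale} and \ref{item_Closed}, $(\nu_{b_1},\dots,\nu_{b_{2n}})\in\mathcal V$ for all positive $b_j$. The flow of $\nu_b\frac{d}{dz}$ is $z\mapsto((b+z)^k+s)^{1/k}-b$.

Let $\pi(y)=y^k$ for $y>0$, and put $h_{i,s}=T_{-i}\,\pi^{-1}T_s\,\pi\,T_i$. Given $x>0$, take $b_{2i-1}=b_{2i}=x+i$, $c_i=s_{2i}=0$ and $s_{2i-1}=s$. We obtain
\begin{equation}\label{eq_Powers}
w(h_{1,s},\dots,h_{n,s})(x)=x
\end{equation}
for all small real $s$. If $|s|<2$, then $h_{i,s}^{\pm1}=h_{i,\pm s}$ moves each point of $[3,\infty)$ by less than $1$. So when $x$ is at least $3$ plus the length of $w$, the left side of \eqref{eq_Powers} is analytic in $s\in(-2,2)$, and \eqref{eq_Powers} holds at $s=1$.

Write $w=\mathsf x_{i_1}^{m_1}\cdots\mathsf x_{i_l}^{m_l}$, with all $m_j\ne0$ and $i_j\ne i_{j+1}$. We have shown that
\[
T_{-i_1}\,\pi^{-1}T_{m_1}\pi\;T_{i_1-i_2}\,\pi^{-1}T_{m_2}\pi\cdots\pi^{-1}T_{m_l}\pi\;T_{i_l}
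\]
is the identity near $+\infty$. Since no shift in this product is trivial, this contradicts Cohen's Theorem.

\medskip
\noindent\textbf{Case \ref{sec_NoLaw}.B: $\boldsymbol{\varphi}$ is entire and $\boldsymbol{\varphi'}$ has no zero in $\boldsymbol{\C}$.}
Here we rescale in the manner of Wiman-Valiron theory. The function $u=v'/v=-\varphi''/\varphi'$ is entire. It is not constant, since otherwise $\varphi$ would be affine or of the form $Ae^{\gamma x}+B$ with real constants, and the latter is not onto $\R$. So $M(r)=\max_{|z|\le r}|u(z)|$ tends to infinity.

As in Borel's growth lemma, there are arbitrarily large $r$ with
\begin{equation}\label{eq_Borel}
M\big(r+M(r)^{-1/2}\big)\le4M(r).
\end{equation}
Otherwise, iterating $r\mapsto r+M(r)^{-1/2}$ from a large starting point would at least quadruple $M$ at each step. The increments would be summable, so $M$ would be unbounded on a bounded set.

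Choose $r_m\to\infty$ satisfying \eqref{eq_Borel}, and let $M_m=M(r_m)$. Cauchy's estimates give
\begin{equation}\label{eq_Cauchy}
|u^{(l)}(a)|\le4\,l!\,M_m^{1+l/2}\qquad(|a|\le r_m,\ l\ge0).
\end{equation}
For each rational $\tau\in(0,1)$ and all large $m$, the intermediate value theorem provides a point $a_{\tau,m}$ with $|a_{\tau,m}|\le r_m$ and $|u(a_{\tau,m})|=\tau M_m$. After passing to a diagonal subsequence, $u(a_{\tau,m})/M_m$ converges for each $\tau$ to some $\gamma_\tau$ of modulus $\tau$. The function
\begin{equation}\label{eq_Rescaled}
z\mapsto v(a_{\tau,m}+z/M_m)\,/\,v(a_{\tau,m})
\end{equation}
has value $1$ at $0$, and its logarithmic derivative is $u(a_{\tau,m}+z/M_m)/M_m$. By \eqref{eq_Cauchy}, the $l$-th Taylor coefficient of the latter has modulus at most $4M_m^{-l/2}$. Hence \eqref{eq_Rescaled} converges coefficientwise to $e^{\gamma_\tau z}$.

The scale $1/M_m$ does not depend on $\tau$. So by \eqref{eq_InV}, \ref{item_Scale} and \ref{item_Closed}, the tuple $(e^{\delta_1z},\dots,e^{\delta_{2n}z})$ lies in $\mathcal V$ whenever all the $\delta_j$ belong to the infinite set of values $\gamma_\tau$. The value of $Q_{\lambda,\mu}$ at this tuple is a polynomial in $\delta_1,\dots,\delta_{2n}$, so it vanishes for all complex $\delta_j$. This contradicts \ref{item_SL2}.

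\medskip
\noindent\textbf{Case \ref{sec_NoLaw}.C: $\boldsymbol{\varphi}$ satisfies no nontrivial algebraic differential equation.}
The functions $v,\dots,v^{(N)}$ generate the same field as $\varphi',\dots,\varphi^{(N+1)}$, so they are algebraically independent over $\C$ for every $N$. Thus the monomials in $v,v',\ldots$ are linearly independent functions, and so are their products in the separate variables $a_1,\dots,a_{2n}$. By \eqref{eq_InV}, every $Q_{\lambda,\mu}$ is the zero polynomial, again contradicting \ref{item_SL2}.

\medskip
Lemma \ref{lem_NoLaw}, and with it Theorem \ref{thm_OneMap}, is proved.

\section{Proof of Theorem \ref{thm_CH}}\label{sec_CH}

That CH implies statements (2) and (3) is the result of \cite{CCL} recalled in Section \ref{sec_Intro}. Both converses follow from the next lemma. Its proof adapts the strategy of Hardin-Taylor~\cite{HT}, which guesses according to the least function consistent with the past.

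\begin{lemma}\label{lem_NotCH}
If CH fails, then for every nonempty $S$ there is an analytic-anonymous $S$-predictor that errs only countably often on each countable-to-one $F:\R\to S$, and has uncountable success set on every $F:\R\to S$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the group generated by the analytic members of $\Homeo$. By Lemma \ref{lem_Tame}, two distinct members of $\mathcal A$ agree at only countably many points. Call pasts $f$ and $f'$ equivalent if $f'=f\circ g$ for some $g\in\mathcal A$. Fix wellorders of $S$, of $\R$, and of the set of functions from $\R$ to $S$. Define $\mathcal P(f)$ as follows:
\begin{itemize}
\item If $f$ takes some value uncountably often, $\mathcal P(f)$ is the least such value.
\item Otherwise, $\mathcal P(f)=G(s)$, where $(G,s)$ is the lexicographically least pair such that $G:\R\to S$ and $G|_s$ is equivalent to $f$.
\end{itemize}
This depends only on the equivalence class of $f$, so $\mathcal P$ is analytic-anonymous.

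Suppose first that $F$ has an uncountable fiber, and let $y$ be least such that $A=F^{-1}(y)$ is uncountable. For all but countably many $t\in A$, the set $A\cap(-\infty,t)$ is uncountable, and then $\mathcal P(F|_t)=y=F(t)$.

Suppose next that $F$ is countable-to-one. Let $(G_t,s_t)$ be the pair used for $F|_t$, and choose $g_t\in\mathcal A$ with
\[
g_t(s_t)=t\qquad\text{and}\qquad G_t=F\circ g_t\ \text{ on }(-\infty,s_t).
\]
If $t'<t$, then a restriction of $G_t$ is equivalent to $F|_{t'}$, so $G_{t'}$ is at most $G_t$ in the wellorder. Choosing one $t$ for each function that occurs as a $G_t$ therefore gives a set of reals wellordered by $<$. Hence only countably many functions occur.

If $\mathcal P$ errs uncountably often on $F$, there are then a set $T$ of $\aleph_1$ errors, a function $G$ and an integer $N$ such that $G_t=G$ and $s_t>N$ for all $t\in T$. For $t\in T$ we have $G(s_t)\ne F(t)=F(g_t(s_t))$, so $s_t$ is the leftmost point where $G$ and $F\circ g_t$ differ. Thus $g_t$ determines $s_t$, and hence $t$. So the maps $g_t$ ($t\in T$) are distinct, and there are at most $\aleph_1$ points at which two of them agree.

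Since CH fails, some $x<N$ is not one of these points. The $\aleph_1$ reals $g_t(x)$ are then distinct, and $F$ takes the value $G(x)$ at all of them. This contradicts the assumption on $F$.
\end{proof}

\section{Concluding Remarks}\label{sec_Concluding}

In Theorem \ref{thm_OneMap} the set of errors has full outer measure. When $S$ is countable, one cannot force it to contain a measurable set of positive measure. To see this, say that $A\subseteq\R$ is \emph{thick at $t$} if a measurable hull of $A$ has density $1$ from the left at $t$. This depends only on $A\cap(-\infty,t)$. It is invariant under analytic members of $\Homeo$ and their inverses, because these are locally composed of diffeomorphisms, odd powers and odd roots, all of which preserve null sets and one-sided density points.

Enumerate $S$, and let $\mathcal P$ guess the first value whose fiber is thick at the present time, or a fixed value if there is none. Then $\mathcal P$ is analytic-anonymous. Given $F$, let $R_y$ be the measurable set of times at which $y$ is that first value. By the Lebesgue density theorem, the $R_y$ cover almost all of $\R$, and $R_y$ lies in a hull of $F^{-1}(y)$ up to a null set. The success set contains every $R_y\cap F^{-1}(y)$, so it meets every measurable set of positive measure.

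For uncountable $S$, Theorem \ref{thm_CH} shows that forcing a countable success set requires CH, and Theorem \ref{thm_Answer} shows that forcing a null success set does not. We have not been able to decide whether the latter needs any hypothesis at all.

\begin{question}
Does ZFC prove that there is an $F:\R\to\R$ on which every analytic-anonymous $\R$-predictor fails almost everywhere?
\end{question}

We also do not know whether ``entire'' can be weakened to ``real analytic'' in Corollary \ref{cor_Threshold}.

\begin{question}
Does Theorem \ref{thm_OneMap} hold for every non-affine analytic $\varphi\in\Homeo$?
\end{question}

An exception would have to be differentially algebraic, not entire, and without critical points on any sheet of its analytic continuation.

\end{document}
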